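\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{example}[theo]{Example}
\newtheorem{ques}[theo]{Question}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*),ref=(\roman*)}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Y}{\hat{\mathcal{Y}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\xto}{\xrightarrow}
\newcommand{\hs}{\heartsuit}
\newcommand{\cont}{\mathrm{cont}}
\newcommand{\rel}{\mathrm{rel}}
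\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Fiber}{Fiber}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator*{\colim}{colim}

\title{D\'evissage without coherence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a d\'evissage theorem for $t$-structures which fail to be coherent by a bounded amount $d.$ For such $t$-structures d\'evissage holds for $K_j$ when $j\geq d-1,$ and for homotopy $K$-theory in all degrees. More generally, we give the optimal range for functors which preserve $\Ext$ groups up to a given degree. This answers a question of Efimov, who proved the case $d=0.$ It follows that $NK_j(R)=0$ for $j\geq d$ for every ring $R$ of weak global dimension at most $d.$ It also follows that d\'evissage and the theorem of the heart hold for $KH$ with coefficients in smooth schemes, and for topological $K$-theory. Examples show that neither the finiteness of $d$ nor the smoothness of the coefficients can be dropped.
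\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

Quillen's D\'evissage theorem \cite[Theorem 4]{Qui73} and Barwick's theorem of the heart \cite[Theorem 6.1]{Bar15} are statements about $K$-groups in non-negative degrees. In \cite{E25} Efimov derived the former from the latter by means of a short exact sequence of dg categories. He later proved the following common refinement.

\begin{theo}\label{th:Efimov_K} \cite{E26}
Let $F:C\to D$ be an exact and $t$-exact functor between small stable categories with bounded $t$-structures, such that $F(C)$ generates $D$ as a thick subcategory. Let $n\geq 1,$ and assume that for $x,y\in C^{\hs}$
\begin{equation}\label{eq:Ext_condition}
\Ext^i(x,y)\to\Ext^i(Fx,Fy)\text{ is bijective for }i<n\text{ and injective for }i=n.
\end{equation}
Then $K_j(C)\to K_j(D)$ is bijective for $j\geq -n$ and injective for $j=-n-1.$
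\end{theo}

Quillen's theorem corresponds to $n=1,$ and Barwick's to $n=2.$ For homotopy $K$-theory there is no restriction on the degree.

\begin{theo}\label{th:Efimov_KH} \cite{E26}
For a small stable category $C$ with a bounded $t$-structure, the realization functor induces an equivalence $KH(D^b(C^{\hs}))\xto{\sim}KH(C).$
\end{theo}

These theorems require a $t$-structure on the small category $C,$ and this is a coherence assumption. For example, the standard $t$-structure on the derived category of a ring $R$ restricts to $\Perf(R)$ only if $R$ is coherent. The assumption is also not preserved by $C\mapsto C\otimes\Perf(\A^1).$ The versions for large categories in \cite{E26} contain the same assumption in another form. In this paper we replace it by a numerical bound.

Let $\cC$ be a dualizable category, for example $\cC=\Ind(C),$ and let $\Y:\cC\to\Ind(\cC)$ be the left adjoint of the colimit functor. We call a $t$-structure on $\cC$ \emph{admissible} if it is accessible, $\cC_{\leq 0}$ is closed under filtered colimits, and $\cC^{\hs}$ generates $\cC$ as a localizing subcategory. Its \emph{defect} is the smallest $d\in\{0,1,\dots,\infty\}$ such that
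\begin{equation*}
\Y(\cC_{\leq 0})\subset\Ind(\cC_{\leq d}).
\end{equation*}
A bounded $t$-structure on $C$ gives a $t$-structure of defect $0$ on $\Ind(C).$ For a ring $R$ of weak global dimension $d,$ coherent or not, the standard $t$-structure on $D(R)$ has defect at most $d.$

Let $F:\cC\to\cD$ be a strongly continuous functor to another dualizable category, with right adjoint $F^R.$ Put
\begin{equation*}
M_F=\Cone(\id\to F^RF).
\end{equation*}
We call $F$ \emph{$n$-coconnective} if $F(\cC)$ generates $\cD$ and $M_F(\cC_{\leq 0})\subset\cC_{\leq -n}.$ For a $t$-exact functor the second condition amounts to \eqref{eq:Ext_condition}, see Lemma \ref{lem:Ext_criterion}. Our main result is the following.

\begin{theo}\label{th:main}
Let $\cC$ be a dualizable category with an admissible $t$-structure of defect at most $d<\infty.$ Let $F:\cC\to\cD$ be an $n$-coconnective functor, where $n\geq 1.$
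\begin{enumerate}
\item The map $K_j^{\cont}(\cC)\to K_j^{\cont}(\cD)$ is bijective for $j\geq d-n$ and injective for $j=d-n-1.$ \label{main_K}
\item The map $KH^{\cont}(\cC)\to KH^{\cont}(\cD)$ is an equivalence. \label{main_KH}
\item Both statements are optimal. For all $d\geq 0$ and $n\geq 1$ there is such an $F$ which is not surjective on $K_{d-n-1}^{\cont}.$ If infinite defect is allowed, then \ref{main_KH} fails for every $n\geq 1.$ In all these examples the categories are compactly generated. \label{main_sharp}
\end{enumerate}
\end{theo}

The case $d=0$ is proved in \cite{E26}. The first of the two questions in the introduction of \cite{E26} asks for a generalization to $d>0,$ under exactly our hypotheses on $\cC,$ and Theorem \ref{th:main} provides one. That question was motivated by the work of Levy and Sosnilo \cite{LS25} on a dual weakening of weight structures.

For $n=1$ the theorem applies to every strongly continuous $t$-exact functor which is fully faithful on the hearts and whose image generates the target. This is d\'evissage. It also contains the theorem of the heart, in the form of invariance under such functors inducing an equivalence of hearts. We do not claim that for $d>0$ the heart alone has a dualizable derived category.

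The first application concerns rings. Modules are right modules.

\begin{cor}\label{cor:rings}
Let $R$ be a ring of weak global dimension at most $d.$ Alternatively, let $R=R_0[\Gamma],$ where $R_0$ is a regular coherent ring and $\Gamma$ is a group of homological dimension at most $d$ over $\Z.$
\begin{enumerate}
\item Let $S\to R$ be a surjection of rings such that $R$ is a perfect $S$-module, and let $\Perf_R(S)\subset\Perf(S)$ be the thick subcategory generated by $R.$ Then $K_j(R)\to K_j(\Perf_R(S))$ is bijective for $j\geq d-1,$ and $KH(R)\xto{\sim}KH(\Perf_R(S)).$ \label{rings_devissage}
\item Let $N$ be an $R$-bimodule which is flat as a left module, with tensor algebra $T_R(N).$ Then $K_j(R)\to K_j(T_R(N))$ is bijective for $j\geq d.$ In particular, $NK_j(R)=0$ for $j\geq d.$ \label{rings_nil}
\end{enumerate}
\end{cor}

For regular coherent rings, results of type \ref{rings_nil} go back to Waldhausen \cite{Wal78}; see \cite{Bih06} for Vogel's conjectural extension to non-coherent rings. If $R_0$ is regular noetherian, the Farrell--Jones conjecture predicts that $NK_*(R_0[\Gamma])$ vanishes for torsion-free $\Gamma.$ Part \ref{rings_nil} confirms this in degrees $\geq d$ for every group of homological dimension at most $d.$

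The second application is new already for abelian categories. Tensor products with smooth algebras need not preserve coherence, but they do preserve finiteness of the defect.

\begin{cor}\label{cor:coefficients}
Let $k$ be a commutative ring, and let $F:C\to D$ be a $k$-linear functor as in Theorem \ref{th:Efimov_K}. For example, $F$ can be the functor $D^b(\cB)\to D^b(\cA)$ from Quillen's theorem, or a realization functor.
\begin{enumerate}
\item Let $X$ be a quasi-compact quasi-separated smooth $k$-scheme of relative dimension at most $e.$ Then $C\otimes_k\Perf(X)\to D\otimes_k\Perf(X)$ induces an equivalence on $KH,$ and a bijection on $K_j$ for $j\geq e-n.$ \label{coeff_schemes}
\item Let $k$ be a field, and let $A$ be a smooth dg $k$-algebra with $H_i(A)=0$ for $i\gg 0,$ for example a smooth and proper one. Then $KH(C\otimes_k\Perf(A))\xto{\sim}KH(D\otimes_k\Perf(A)).$ \label{coeff_dg}
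\item If $k=\C,$ then $F$ induces equivalences on Blanc's semi-topological and topological $K$-theories. \label{coeff_top}
\end{enumerate}
\end{cor}

One might hope to allow arbitrary coefficients, or even to prove d\'evissage for every finitary $\A^1$-invariant localizing invariant. Example \ref{ex:inseparable} shows that this is false over every imperfect field. We do not know whether it holds over perfect fields.

The proof of Theorem \ref{th:main} uses two constructions, both given in Section \ref{sec:constructions}. The first replaces $n$ by $n+1$ and shifts the relative $K$-theory by one degree. It combines a short exact sequence modelled on those of \cite{E25,LT19} with the tower of deformed tensor algebras from \cite{E26}. What we add is that the tower does not increase the defect. The second construction is the main new step. It pushes $F$ out along $\Y,$ which leaves the relative $K$-theory unchanged and replaces $(d,n)$ by $(0,n-d).$

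Together with the fundamental theorem of $K$-theory, these constructions reduce part \ref{main_K} to the vanishing of $K_{-1}$ for bounded $t$-structures \cite{AGH19}. In particular, we obtain a short proof of Theorem \ref{th:Efimov_K}. Part \ref{main_KH} is reduced to Theorem \ref{th:Efimov_KH}, which we use as an input.

{\noindent{\bf Convention.}} The grading is homological, and $K$-theory is non-connective. Stable categories are stable $\infty$-categories, and $\Hom$ denotes the spectrum of morphisms. Small stable categories are assumed to be idempotent-complete.

\section{Preliminaries}

\subsection{Dualizable categories}
\label{ssec:dualizable}

An exact functor $F$ between presentable stable categories is \emph{continuous} if it preserves colimits, and \emph{strongly continuous} if $F^R$ is continuous as well. We call $F$ \emph{generating} if its image generates the target as a localizing subcategory, or equivalently if $F^R$ is conservative. We call $F$ \emph{split} if it has a strongly continuous left inverse. We need the following facts from \cite{E24}.

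\begin{enumerate}[label=(D\arabic*),ref=(D\arabic*)]
\item For dualizable $\cC,$ the functor $\Y$ is fully faithful and takes values in $\Ind(\cC^{\omega_1}).$ An object $x$ is compact if and only if $\Y(x)\to x$ is an isomorphism of ind-objects. For a strongly continuous functor $F$ between dualizable categories we have $\Y\circ F\cong\Ind(F)\circ\Y.$ \label{D1}
\item If $\cC$ is dualizable and $F:\cC\to\cD$ is strongly continuous and generating, then $\cD$ is dualizable. If $\cC$ is compactly generated, then so is $\cD.$ \label{D2}
\item The colimit $\cC_{\infty}$ of a sequence $\cC_0\to\cC_1\to\dots$ of dualizable categories and strongly continuous functors is computed in presentable categories. The functors $P_i:\cC_0\to\cC_i$ satisfy $P_{\infty}^RP_{\infty}\cong\colim_iP_i^RP_i.$ \label{D3}
\item A localizing invariant $E$ extends uniquely to a localizing invariant $E^{\cont}$ of dualizable categories with $E^{\cont}(\Ind(C))=E(C).$ If $E$ is finitary, that is, it commutes with filtered colimits, then so is $E^{\cont}.$ \label{D4}
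\end{enumerate}

We consider only invariants with values in spectra. Both $K$ and $KH$ are finitary; see the introduction of \cite{E26} for the definition of $KH$ over the sphere spectrum $\bS.$ For a strongly continuous functor $F:\cC\to\cD$ we write
\begin{equation*}
E^{\rel}(F)=\Cone(E^{\cont}(\cC)\to E^{\cont}(\cD)).
\end{equation*}

We also use two theorems about $K$-theory.

\begin{enumerate}[label=(K\arabic*),ref=(K\arabic*)]
\item If $C$ is a small stable category with a bounded $t$-structure, then $K_{-1}(C)=0$ \cite[Theorem 2.35]{AGH19}. \label{K1}
\item The spectrum $K(C)[1]$ is a natural retract of $K(C\otimes\Perf(\bS[\Z]))$ \cite{Sau23}. Both sides are localizing invariants of $C,$ so by \ref{D4} the same holds for dualizable categories. \label{K2}
\end{enumerate}

The following resolution will be used twice.

\begin{lemma}\label{lem:resolution}
Let $F:\cC\to\cD$ be strongly continuous, and let $w_0\in\cD.$ Define $w_{i+1}=\Cone(FF^Rw_i\to w_i).$ Then $F^Rw_{i+1}\cong M_F(F^Rw_i)[1],$ and $F^R(\colim_iw_i)=0.$
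\end{lemma}

\begin{proof}
The unit is a section of $F^RFF^Rw_i\to F^Rw_i.$ This identifies the cone of that map with $M_F(F^Rw_i)[1].$ It also shows that the maps $F^Rw_i\to F^Rw_{i+1}$ are zero, so their colimit vanishes.
\end{proof}

\subsection{The defect of a $t$-structure}
\label{ssec:defect}

For a class of objects $S,$ let $\la S\ra$ be the smallest class which contains $S$ and $0$ and is closed under extensions and filtered colimits. It is also closed under retracts. We will repeatedly use the following observation. Suppose that a continuous functor takes $S$ to objects of degree $\leq m,$ for a $t$-structure compatible with filtered colimits. Then it takes $\la S\ra$ to objects of degree $\leq m.$

In particular this applies to $\Y.$ Here $\Ind(\cC)$ carries the $t$-structure $(\Ind(\cC_{\geq 0}),\Ind(\cC_{\leq 0})),$ whose truncations are computed termwise.

For an admissible $t$-structure we have
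\begin{equation}\label{eq:generated_by_heart}
\cC_{\leq 0}=\la x[i]: x\in\cC^{\hs},\ i\leq 0\ra.
\end{equation}
Indeed, for $y\in\cC_{\leq 0}$ the object $\colim_m\tau_{<-m}y$ lies in $\cC_{\leq -m}$ for all $m.$ It is therefore right orthogonal to all shifts of the heart, and so it is zero. Hence $y\cong\colim_m\tau_{\geq -m}y.$

\begin{example}\label{ex:defect}
If $C$ has a bounded $t$-structure, then $(\Ind(C_{\geq 0}),\Ind(C_{\leq 0}))$ is an admissible $t$-structure of defect $0$ on $\Ind(C).$

For any ring $R$ the standard $t$-structure on $D(R)$ is admissible. By Lazard's theorem, a module of flat dimension at most $d$ lies in $\la R[i]:i\leq d\ra.$ Since $\Y(R)=R,$ it follows from \eqref{eq:generated_by_heart} that the defect of $D(R)$ is at most the weak global dimension of $R.$
\end{example}

\begin{lemma}\label{lem:embedding}
Let $\cC$ have an admissible $t$-structure of defect at most $d<\infty.$
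\begin{enumerate}
\item There is a small stable category $C'$ with a bounded $t$-structure and a fully faithful strongly continuous functor $J:\cC\to\Ind(C'),$ such that $J^R$ is $t$-exact and $J(\cC_{\leq 0})\subset\Ind(C')_{\leq d}.$ \label{embedding}
\item If $d=0,$ then the $t$-structure restricts to a bounded $t$-structure on $\cC^{\omega}.$ \label{defect_zero}
\end{enumerate}
\end{lemma}

\begin{proof}
Choose an uncountable regular cardinal $\kappa$ such that the truncation functors preserve $\cC^{\kappa}.$ Let $C'$ be the category of bounded objects of $\cC^{\kappa}.$

The colimit functor $\Ind(\cC^{\kappa})\to\cC$ is $t$-exact, so its left adjoint $\Y$ is right t-exact. For $y\in\cC^{\hs}$ the ind-object $\Y(y)$ thus lies in degrees $[0,d].$ It coincides with its termwise truncation to these degrees, so it belongs to $\Ind(C').$ Since the heart generates $\cC,$ the functor $\Y$ factors through a functor $J:\cC\to\Ind(C').$ The right adjoint of $J$ is the colimit functor. This proves \ref{embedding}.

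Now let $d=0$ and $x\in\cC^{\omega}.$ Then $\Y$ is $t$-exact, so $\Y(\tau_{\geq 0}x)\cong\tau_{\geq 0}\Y(x)\cong\tau_{\geq 0}x.$ Hence $\tau_{\geq 0}x$ is compact. Moreover, $x\cong\Y(x)$ lies in $\Ind(C'),$ so $x$ is a retract of a bounded object.
\end{proof}

\subsection{Coconnective functors}
\label{ssec:coconnective}

In this subsection $\cC$ is a dualizable category with an admissible $t$-structure, and $n\geq 1.$

\begin{lemma}\label{lem:Ext_criterion}
Suppose that $\cD$ also has an admissible $t$-structure, and that $F:\cC\to\cD$ is strongly continuous, generating and $t$-exact. Then $F$ is $n$-coconnective if and only if \eqref{eq:Ext_condition} holds for all $x,y\in\cC^{\hs}.$ If $\cC=\Ind(C)$ for a bounded $t$-structure on $C,$ it suffices to take $x,y\in C^{\hs}.$
\end{lemma}

\begin{proof}
Condition \eqref{eq:Ext_condition} says that the spectrum $\Hom(x,M_Fy)$ lies in degrees $\leq -n.$ For $y\in\cC^{\hs}$ the object $M_Fy$ is bounded above. By considering its top homology, we see that the condition holds for all $x\in\cC^{\hs}$ if and only if $M_Fy\in\cC_{\leq -n}.$ Now apply \eqref{eq:generated_by_heart}. The last assertion follows in the same way, since every object of $\Ind(C)^{\hs}$ is a filtered colimit of objects of $C^{\hs}.$
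\end{proof}

The next lemma shows that no $t$-structure on $\cD$ needs to be given in advance. For bounded $t$-structures on small categories, such a statement is due to Burklund and Levy \cite{BL23}.

\begin{lemma}\label{lem:transfer}
Let $F:\cC\to\cD$ be $n$-coconnective. Then $\cD$ has an admissible $t$-structure with the following properties.
\begin{enumerate}
\item The functor $F$ is $t$-exact, and $\cD_{\leq 0}=(F^R)^{-1}(\cC_{\leq 0})=\la F(\cC_{\leq 0})\ra.$ \label{transfer_generation}
\item The defect of $\cD$ is at most the defect of $\cC.$ \label{transfer_defect}
\item If $n\geq 2,$ then $F:\cC^{\hs}\to\cD^{\hs}$ is an equivalence. \label{transfer_hearts}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cD_{\geq 0}$ be generated by $F(\cC_{\geq 0})$ under colimits and extensions. This defines an accessible $t$-structure \cite[Proposition 1.4.4.11]{Lur17}. By adjunction $\cD_{\leq 0}=(F^R)^{-1}(\cC_{\leq 0}),$ and this class is closed under filtered colimits. The functor $F^RF$ is an extension of $M_F$ by $\id,$ so it is left $t$-exact. Thus $F$ is $t$-exact. The objects of $F(\cC^{\hs})$ generate $\cD,$ so the $t$-structure is admissible.

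Take $w_0\in\cD_{\leq 0}$ and form the objects $w_i$ of Lemma \ref{lem:resolution}. Since $n\geq 1,$ induction gives $F^Rw_i\in\cC_{\leq 0}$ for all $i.$ Since $F^R$ is conservative, we have $\colim_iw_i=0.$ So $w_0$ is the colimit of the objects $\Fiber(w_0\to w_i),$ and each of them is a finite extension of the objects $FF^Rw_l$ with $l<i.$ This proves \ref{transfer_generation}.

Suppose that $\cC$ has defect $d.$ By \ref{D1} and the $t$-exactness of $F,$ the functor $\Y$ takes $F(\cC_{\leq 0})$ into $\Ind(\cD_{\leq d}).$ So \ref{transfer_defect} follows from \ref{transfer_generation}.

Finally, let $n\geq 2.$ By Lemma \ref{lem:Ext_criterion} the functor $F$ is fully faithful on the hearts. Given $y\in\cD^{\hs},$ put $x=\tau_{\geq 0}F^Ry\in\cC^{\hs}$ and $w=\Cone(Fx\to y)\in\cD_{\geq 0}.$ Then
\begin{equation*}
F^Rw\cong\Cone(M_Fx\to\tau_{\leq -1}F^Ry)\in\cC_{\leq -1}.
\end{equation*}
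Hence $w\in\cD_{\geq 0}\cap\cD_{\leq -1}=0,$ and $y\cong Fx.$
\end{proof}

Now let $k$ be a commutative ring or the sphere spectrum, and suppose that $\cC$ is $k$-linear. For an associative $k$-algebra $A$ (a dg algebra or a ring spectrum) put $\cC_A=\cC\otimes_k\Mod(A).$ This is the category of $A$-modules in $\cC.$

\begin{lemma}\label{lem:coefficients}
Suppose that $\cC$ has defect at most $d.$ Suppose also that for some $b,e\geq 0$ we have $A\in\la k[i]:i\leq b\ra$ as a $k$-module, and $A\in\la(A\otimes_kA)[i]:i\leq e\ra$ as an $A$-bimodule. Then $\cC_A$ has an admissible $t$-structure of defect at most $d+b+e.$ An object lies in $(\cC_A)_{\leq 0}$ if and only if its underlying object lies in $\cC_{\leq 0}.$ If $F:\cC\to\cD$ is $k$-linear and $n$-coconnective, then $F_A:\cC_A\to\cD_A$ is $n$-coconnective.
\end{lemma}

\begin{proof}
Let $L:\cC\to\cC_A$ be the free module functor. Its right adjoint $L^R$ is the forgetful functor, which is continuous and conservative. Take the $t$-structure generated by $L(\cC_{\geq 0}).$ Then $(\cC_A)_{\leq 0}=(L^R)^{-1}(\cC_{\leq 0}).$

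Since $L^RLy=y\otimes_kA,$ we have $L(\cC_{\leq 0})\subset(\cC_A)_{\leq b}.$ In particular, the generators $L(\cC^{\hs})$ are bounded, so the $t$-structure is admissible. By \ref{D1}, the functor $\Y L$ takes $\cC_{\leq 0}$ to degrees $\leq d+b.$

Let $y\in(\cC_A)_{\leq 0}.$ The continuous functor $y\otimes_A-$ from bimodules to $\cC_A$ takes $A$ to $y$ and $A\otimes_kA$ to $LL^Ry.$ Therefore $\Y(y)$ lies in degrees $\leq d+b+e.$

The functor $F^R$ is automatically $k$-linear, so $(F_A)^R=(F^R)_A$ and $L^RM_{F_A}\cong M_FL^R.$ This proves the last assertion.
\end{proof}

For $k=\bS$ and $A=\bS[\Z]$ we can take $b=0$ and $e=1.$ Indeed, $A$ is a direct sum of copies of $\bS,$ and the diagonal bimodule is the cone of an endomorphism of $A\otimes A.$

\section{Modifying a coconnective functor}
\label{sec:constructions}

We begin with a short exact sequence which does not involve $t$-structures. It is a variant of the sequences in \cite[Theorem 1.3]{E25} and \cite{LT19}. Its last term is the category of modules over a deformed tensor algebra, as in \cite{E26}. We include the proofs, since we need this material when the defect is positive.

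{\noindent{\bf Construction.}} {\it Let $\cC$ be a dualizable category, $T:\cC\to\cC$ a continuous functor, and $\eta:\id\to T$ a morphism with cone $M.$ Let $\cG$ be the category of triples $(x,y,f),$ where $x,y\in\cC$ and $f:x\to Ty.$ Define functors $\Delta,\Phi:\cC\to\cG$ by
\begin{equation*}
\Delta(x)=(x,x,\eta_x),\quad\Phi(y)=(0,y,0).
\end{equation*}
Let $\cT\subset\cG$ be the localizing subcategory generated by $\Delta(\cC),$ and put $\cC_T=\cG/\cT.$ Denote by $G:\cC\to\cC_T$ the composition of $\Phi$ with the quotient functor.}

\begin{prop}\label{prop:ses}
In this situation the following holds.
\begin{enumerate}
\item The sequence $0\to\cT\to\cG\to\cC_T\to 0$ is a short exact sequence of dualizable categories. The functors $\Delta:\cC\to\cT$ and $G:\cC\to\cC_T$ are strongly continuous and generating. Moreover, $\Delta$ is split and $M_{\Delta}\cong M[-1].$ \label{ses_exact}
\item For every localizing invariant $E$ we have $E^{\rel}(G)\cong E^{\rel}(\Delta:\cC\to\cT)[1].$ \label{ses_shift}
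\item For $y\in\cC$ the unit of $G$ factors as $y\xto{\eta}Ty\xto{s}G^RGy,$ where $\Cone(s)\in\la M^iy:i\geq 2\ra.$ \label{ses_filtration}
\item Suppose that $\eta:\id\to T=F^RF$ is the unit of a strongly continuous functor $F:\cC\to\cD.$ Then $F\cong HG$ for a strongly continuous functor $H:\cC_T\to\cD,$ and $s$ is a section of the induced map $G^RGy\to F^RFy.$ \label{ses_factorization}
\end{enumerate}
\end{prop}

\begin{proof}
Denote by $p_1,p_2:\cG\to\cC$ the two projections, and put $\psi(x,y,f)=\Cone(f).$ Colimits in $\cG$ are computed componentwise, and
\begin{equation*}
\Hom((x,y,f),(x',y',f'))=\Hom(x,x')\times_{\Hom(x,Ty')}\Hom(y,y').
\end{equation*}
From this formula we read off the following adjunctions. The functor $\Phi$ has the right adjoint $p_2.$ The functor $x\mapsto(x,0,0)$ is right adjoint to $p_1$ and left adjoint to $\psi[-1].$ Finally, $\Delta^R(x,y,f)=x\times_{Ty}y.$ In particular, there is an exact triangle of continuous functors
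\begin{equation}\label{eq:triangle}
\Delta^R\to p_2\to\psi.
\end{equation}

We prove \ref{ses_exact}. The pair $(\psi[-1],p_2)$ is conservative, so $\cG$ is dualizable by \ref{D2}. The right orthogonal of $\cT$ is $\ker(\Delta^R),$ which is closed under colimits. Hence the inclusion of $\cT$ and the quotient functor are strongly continuous. We identify $\cC_T$ with $\ker(\Delta^R).$ Then $G^R$ is the restriction of $p_2,$ and it is conservative by \eqref{eq:triangle}. So $\cT$ and $\cC_T$ are dualizable by \ref{D2}.

The restriction of $p_1$ to $\cT$ is a strongly continuous left inverse of $\Delta.$ The unit $\id\to\Delta^R\Delta$ is a section of the map $\Delta^R\Delta\to p_2\Delta=\id.$ By \eqref{eq:triangle} the fiber of this map is $\psi\Delta[-1]=M[-1].$ Thus $M_{\Delta}\cong M[-1].$

We prove \ref{ses_shift}. The short exact sequence $0\to\cC\xto{\Phi}\cG\xto{p_1}\cC\to 0$ is split by $\Delta.$ Therefore the composition
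\begin{equation*}
E^{\cont}(\cC)\oplus E^{\cont}(\cC)\xto{\Delta\oplus\id}E^{\cont}(\cT)\oplus E^{\cont}(\cC)\to E^{\cont}(\cG)
\end{equation*}
is an equivalence, where the second map is induced by the inclusion and by $\Phi.$ The cone of the first map is $E^{\rel}(\Delta).$ By \ref{ses_exact}, the cone of the second map is $E^{\rel}(G).$ The assertion follows.

For \ref{ses_filtration}, apply Lemma \ref{lem:resolution} to the functor $\Delta:\cC\to\cG$ and the object $w_0=\Phi(y).$ We have $\Delta^Rw_0=My[-1],$ and by induction $\Delta^Rw_i\cong M^{i+1}y[-1].$ Hence
\begin{equation}\label{eq:graded_pieces}
\Cone(w_i\to w_{i+1})\cong\Delta(M^{i+1}y).
\end{equation}
The object $w_{\infty}=\colim_iw_i$ lies in $\ker(\Delta^R),$ and $\Cone(w_0\to w_{\infty})$ lies in $\cT.$ So $w_{\infty}=Gy,$ and the unit of $G$ is the map $p_2(w_0)\to p_2(w_{\infty}).$ By \eqref{eq:triangle} we have $p_2(w_{\infty})\xto{\sim}\psi(w_{\infty}).$ Define $s$ to be the composition
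\begin{equation*}
Ty=\psi(w_0)\to\psi(w_{\infty})\cong p_2(w_{\infty})=G^RGy.
\end{equation*}
The map $p_2(w_0)\to\psi(w_0)$ is $\eta,$ so $s\eta$ is the unit. Applying $\psi$ to \eqref{eq:graded_pieces}, we see that $\Cone(s)$ has an exhaustive increasing filtration with subquotients $M^{i+2}y,$ $i\geq 0.$

It remains to prove \ref{ses_factorization}. Now a morphism $f:x\to Ty$ is the same as a morphism $\varphi:Fx\to Fy.$ Define $c:\cG\to\cD$ by $c(x,y,f)=\Cone(\varphi).$ We have $p_2c^R\cong F^R$ and $\psi c^R\cong F^R,$ so $c$ is strongly continuous. Since $c\Delta=0$ and $c\Phi=F,$ the functor $c$ descends to the required functor $H.$

Applying $p_2$ to the unit of $c,$ we obtain the natural map $y\to Ty\to\Cone(Tx\to Ty)=F^Rc(x,y,f).$ On $w_{\infty}$ this is the map $G^RGy\to F^RFy$ from the statement. Since $f=F^R(\varphi)\circ\eta_x,$ it factors naturally as
\begin{equation*}
p_2\to\psi\to F^Rc.
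\end{equation*}
On $w_0$ the second arrow is the identity of $Ty.$ Since $c(w_0)\to c(w_{\infty})$ is an isomorphism, naturality shows that $s$ is a section.
\end{proof}

Iterating the construction, we can raise $n$ without raising the defect. The tower below is the one from \cite{E26}.

\begin{prop}\label{prop:raising}
Let $\cC$ have an admissible $t$-structure of defect at most $d\leq\infty,$ and let $F:\cC\to\cD$ be $n$-coconnective, $n\geq 1.$ Then there are split $(n+1)$-coconnective functors $\Delta_i:\cC_i\to\cT_i,$ $i\geq 0,$ with the following properties.
\begin{enumerate}
\item Each $\cC_i$ has defect at most $d.$ If $\cC$ is compactly generated, then so are $\cC_i$ and $\cT_i.$
\item For every finitary localizing invariant $E,$ the spectrum $E^{\rel}(F)$ has an exhaustive increasing filtration with subquotients $E^{\rel}(\Delta_i)[1].$
\end{enumerate}
In particular, if $\pi_{j-1}E^{\rel}(\Delta_i)=0$ for all $i,$ then $\pi_jE^{\rel}(F)=0.$
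\end{prop}

\begin{proof}
Apply Proposition \ref{prop:ses} to $T=F^RF,$ so that $M=M_F.$ The functor $\Delta$ is split and $(n+1)$-coconnective.

Let $y\in\cC_{\leq 0}.$ By Proposition \ref{prop:ses} \ref{ses_filtration} we have $\Cone(s)\in\cC_{\leq -2n},$ and $M_Gy$ is an extension of $\Cone(s)$ by $My.$ Hence $G$ is $n$-coconnective. By Lemma \ref{lem:transfer}, the category $\cC_T$ has an admissible $t$-structure of defect at most $d.$

We claim that $H$ is $n$-coconnective for this $t$-structure. It is generating because $F$ is. By Proposition \ref{prop:ses} \ref{ses_factorization},
\begin{equation*}
G^RM_HGy\cong\Cone(G^RGy\to F^RFy)\cong\Cone(s)[1]\in\cC_{\leq 1-2n}\subset\cC_{\leq -n}.
\end{equation*}
The claim now follows from Lemma \ref{lem:transfer} \ref{transfer_generation}.

We may therefore repeat the construction with $H$ in place of $F.$ We obtain a sequence
\begin{equation*}
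\cC=\cC_0\xto{G_0}\cC_1\xto{G_1}\cC_2\to\dots
\end{equation*}
of categories of defect at most $d,$ with compatible $n$-coconnective functors $\cC_i\to\cD.$ We also obtain split $(n+1)$-coconnective functors $\Delta_i:\cC_i\to\cT_i$ such that $E^{\rel}(G_i)\cong E^{\rel}(\Delta_i)[1].$ The assertion about compact generation follows from \ref{D2}. By \ref{D4}, it remains to show that the induced functor $H_{\infty}:\cC_{\infty}=\colim_i\cC_i\to\cD$ is an equivalence.

We use the notation of \ref{D3}. Fix $y\in\cC,$ and consider the natural maps $u_i:P_i^RP_iy\to F^RFy.$ Apply parts \ref{ses_filtration} and \ref{ses_factorization} of Proposition \ref{prop:ses} to the functor $\cC_i\to\cD$ and the object $P_iy,$ and then apply $P_i^R.$ This gives a section $s_i$ of $u_{i+1}$ such that $s_iu_i$ is the transition map $P_i^RP_iy\to P_{i+1}^RP_{i+1}y.$

Consequently, the map $\Fiber(u_i)\to\Fiber(u_{i+1})$ becomes zero after composition with the split monomorphism $\Fiber(u_{i+1})\to P_{i+1}^RP_{i+1}y.$ So this map is zero, and $\colim_i\Fiber(u_i)=0.$ By \ref{D3}, this means that $P_{\infty}^RM_{H_{\infty}}P_{\infty}=0.$ As $P_{\infty}$ is generating, we conclude that $M_{H_{\infty}}=0.$ Thus $H_{\infty}$ is fully faithful. It is also generating, so it is an equivalence.
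\end{proof}

The second modification removes the defect, at the cost of lowering $n.$

\begin{prop}\label{prop:lowering}
Let $\cC$ have an admissible $t$-structure of defect at most $d,$ and let $F:\cC\to\cD$ be $n$-coconnective, where $n>d.$ Then there is a $t$-exact functor $F':C'\to D'$ between small stable categories with bounded $t$-structures such that the following holds.
\begin{enumerate}
\item The functor $\Ind(F')$ is $(n-d)$-coconnective. If $F$ is split, then $F'$ has an exact left inverse.
\item For every localizing invariant $E$ we have $E^{\rel}(F)\cong\Cone(E(C')\to E(D')).$
\item If $n-d\geq 2,$ then $F'$ induces an equivalence of hearts.
\end{enumerate}
\end{prop}

\begin{proof}
Take $J:\cC\to\Ind(C')$ as in Lemma \ref{lem:embedding}. Let $\cD'$ be the pushout of $F$ and $J$ in presentable categories, with structure functors $I:\cD\to\cD'$ and $F':\Ind(C')\to\cD'.$ Passing to right adjoints, we identify $\cD'$ with the category of triples
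\begin{equation*}
(w,z,\alpha),\quad w\in\cD,\quad z\in\Ind(C'),\quad\alpha:F^Rw\xto{\sim}J^Rz.
\end{equation*}
The functors $I^R$ and $F'^R$ are the two projections. They are continuous because $F^R$ and $J^R$ are continuous, and $F'^R$ is conservative because $F^R$ is. By \ref{D2} we have $\cD'=\Ind(D')$ for a small category $D',$ and $F'$ preserves compact objects.

Omitting $\alpha$ from the notation, we have
\begin{equation}\label{eq:pushout_formulas}
I(w)=(w,\,JF^Rw),\qquad F'(z)=\Bigl(FJ^Rz,\ z\underset{JJ^Rz}{\sqcup}JF^RFJ^Rz\Bigr).
\end{equation}
Indeed, these are objects of $\cD'$ since $J^RJ\cong\id.$ To check the adjunctions, take an object $(w_1,z_1)$ of $\cD'.$ The spectrum of morphisms to it from the first object in \eqref{eq:pushout_formulas} is
\begin{equation*}
\Hom(w,w_1)\times_{\Hom(F^Rw,J^Rz_1)}\Hom(JF^Rw,z_1)\cong\Hom(w,w_1).
\end{equation*}
The spectrum of morphisms from the second object is
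\begin{equation*}
\Hom(FJ^Rz,w_1)\times_{\Hom(J^Rz,F^Rw_1)}\Hom(z,z_1)\cong\Hom(z,z_1).
\end{equation*}

The first formula in \eqref{eq:pushout_formulas} shows that $I$ is fully faithful. The functor $F'^R$ identifies $\ker(I^R)$ with $\ker(J^R),$ so $F'$ induces an equivalence $\Ind(C')/\cC\xto{\sim}\cD'/\cD.$ Comparing the two localization sequences, we obtain $E^{\rel}(F)\cong E^{\rel}(F').$

The second formula in \eqref{eq:pushout_formulas} gives
\begin{equation*}
M_{F'}\cong J\circ M_F\circ J^R.
\end{equation*}
The functor $J^R$ takes $\Ind(C')_{\leq 0}$ to $\cC_{\leq 0}.$ The functor $M_F$ takes this to $\cC_{\leq -n},$ and $J$ takes the latter to $\Ind(C')_{\leq d-n}.$ So $F'$ is $(n-d)$-coconnective. Since $n-d\geq 1,$ Lemma \ref{lem:transfer} provides a $t$-structure of defect $0$ on $\cD'$ for which $F'$ is $t$-exact. By Lemma \ref{lem:embedding} \ref{defect_zero}, it restricts to a bounded $t$-structure on $D'.$

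Suppose that $\rho$ is a strongly continuous left inverse of $F.$ Then $J\rho$ and the identity of $\Ind(C')$ define a continuous left inverse of $F'.$ It takes the compact generators $F'(C')$ to $C',$ so it restricts to a functor $D'\to C'.$

Finally, let $n-d\geq 2.$ By Lemma \ref{lem:transfer} \ref{transfer_hearts}, the functor $F'$ is an equivalence $\Ind(C')^{\hs}\to\Ind(D')^{\hs}.$ In particular, any $y\in D'^{\hs}$ is a filtered colimit of objects of $F'(C'^{\hs}).$ Being compact, $y$ is a retract of one of them. By full faithfulness, $y$ itself lies in the essential image of $C'^{\hs}.$
\end{proof}

\section{Proofs of Theorem \ref{th:main} and its corollaries}
\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{th:main}]
Part \ref{main_K} says that
\begin{equation}\label{eq:vanishing}
\pi_jK^{\rel}(F)=0\quad\text{whenever }n+j\geq d.
\end{equation}
By Proposition \ref{prop:raising}, the assertion for $(d,n,j)$ follows from the assertion for $(d,n+1,j-1)$ for split functors. This replacement does not change $n+j.$ After applying it sufficiently many times, we may assume that $F$ is split and $j\leq -1.$

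Put $r=-1-j\geq 0$ and $A=\bS[\Z^r].$ By \ref{K2}, the group $\pi_jK^{\rel}(F)$ is a retract of $\pi_{-1}K^{\rel}(F_A).$ The functor $F_A$ is split. By Lemma \ref{lem:coefficients}, applied $r$ times, it is $n$-coconnective and its source has defect at most $d+r.$ We have
\begin{equation*}
n-(d+r)=n+j+1-d\geq 1.
\end{equation*}
So Proposition \ref{prop:lowering} applies to $F_A.$ It produces a functor $C'\to D'$ with a left inverse, where $D'$ has a bounded $t$-structure. Therefore
\begin{equation*}
\pi_{-1}K^{\rel}(F_A)\cong\coker(K_{-1}(C')\to K_{-1}(D')).
\end{equation*}
This group is zero by \ref{K1}, which proves \eqref{eq:vanishing}.

We turn to \ref{main_KH}. Applying Proposition \ref{prop:raising} several times with $E=KH,$ we may assume that $n\geq d+2.$ By Proposition \ref{prop:lowering} we then have
\begin{equation*}
KH^{\rel}(F)\cong\Cone(KH(C')\to KH(D')),
\end{equation*}
where $C'\to D'$ is $t$-exact for bounded $t$-structures and induces an equivalence of hearts. It is compatible with the realization functors, so the cone vanishes by Theorem \ref{th:Efimov_KH}.

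It remains to prove \ref{main_sharp}. We start from \cite[Theorem 7.1]{E26}. It provides an exact fully faithful inclusion of small abelian categories $\cB\subset\cA,$ such that every object of $\cA$ is an extension of two objects of $\cB,$ and $K_{-2}(\cB)\to K_{-2}(\cA)$ is not surjective. By Lemma \ref{lem:Ext_criterion}, this settles the case $(d,n)=(0,1).$

Given an example $F$ for $(0,n),$ we have $\pi_{-n-1}K^{\rel}(F)\neq 0.$ So one of the functors $\Delta_i$ from Proposition \ref{prop:raising} satisfies $\pi_{-n-2}K^{\rel}(\Delta_i)\neq 0.$ Since $\Delta_i$ is split, it is not surjective on $K_{-n-2}^{\cont}.$ Thus it is an example for $(0,n+1).$ Moreover, if $F$ is an example for $(0,n),$ then $F_{\bS[\Z^d]}$ is an example for $(d,n),$ by \ref{K2} and Lemma \ref{lem:coefficients}.

To treat infinite defect, take a field $k$ and put $R=k[x]/(x^2).$ Let $F$ be the restriction of scalars from $D(R)$ to the category of complexes of $k[x]$-modules with $x$-power torsion homology. This functor is strongly continuous and generating, and $M_F\cong\id[-1].$ So it is $1$-coconnective. By nil-invariance, $KH_0(R)=\Z\cdot[R].$ By the localization sequence for $k[x]\to k[x^{\pm 1}],$ the group $KH_0^{\cont}$ of the target is $\Z\cdot[k].$ The induced map is multiplication by $2,$ so $KH^{\rel}(F)\neq 0.$ Proposition \ref{prop:raising} with $d=\infty$ now gives such examples for all $n.$
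\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rings}]
We first check that $D(R)$ has defect at most $d.$ For rings of weak global dimension at most $d$ this is Example \ref{ex:defect}. Let $R=R_0[\Gamma].$ The standard $t$-structure restricts to a bounded one on $\Perf(R_0),$ so $D(R_0)$ has defect $0.$ Inducing a flat resolution of the trivial $\Gamma$-module $\Z$ along the diagonal $\Gamma\to\Gamma\times\Gamma,$ we see that $\Z[\Gamma]$ has flat dimension at most $d$ as a bimodule. So Lemma \ref{lem:coefficients} applies with $k=\Z,$ $b=0$ and $e=d.$

For \ref{rings_devissage}, let $F:D(R)\to\Ind(\Perf_R(S))\subset D(S)$ be the restriction of scalars. It is strongly continuous and generating, and $F^R=\mathbf{R}\Hom_S(R,-).$ For an ordinary $R$-module $y,$ the complex $F^RFy$ lies in degrees $\leq 0.$ Since $S\to R$ is surjective, the map $y\to H_0(F^RFy)$ is bijective. By \eqref{eq:generated_by_heart}, $F$ is $1$-coconnective, and Theorem \ref{th:main} applies.

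For \ref{rings_nil}, apply Proposition \ref{prop:ses} to $\cC=D(R)$ and $T=\id\oplus M,$ where $M=-\otimes_RN.$ An object $(x,y,f)$ lies in $\ker(\Delta^R)$ if and only if the component $x\to My$ of $f$ is an isomorphism. Hence $\cC_T$ is the category of objects $y\in D(R)$ with a morphism $y\otimes_RN\to y,$ and $G^R$ is the forgetful functor. In other words, $\cC_T\simeq D(T_R(N))$ and $G$ is the extension of scalars.

Since $N$ is flat, $M$ is $t$-exact, so $\Delta$ is $1$-coconnective. By \eqref{eq:vanishing} and Proposition \ref{prop:ses} \ref{ses_shift}, we have $\pi_jK^{\rel}(G)=0$ for $j\geq d.$ Taking $N=R$ gives the statement about $NK_j(R).$
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:coefficients}]
By Example \ref{ex:defect} and Lemma \ref{lem:Ext_criterion}, the functor $\Ind(F)$ is $n$-coconnective and its source has defect $0.$

We prove \ref{coeff_schemes}. Suppose first that $X=\Spec A.$ Then $A$ is flat over $k,$ and it has flat dimension at most $e$ over $A\otimes_kA.$ By Lemma \ref{lem:coefficients} and Theorem \ref{th:main}, the relative $KH$ is zero and the relative $K$-theory lies in degrees $\leq e-n-1.$ Both properties are preserved by fiber products of spectra. The general case therefore follows from Zariski descent for localizing invariants \cite{TT90}.

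In \ref{coeff_dg}, the complex $A$ is a direct sum of shifts $k[i]$ with $i$ bounded above. By smoothness, the diagonal bimodule is a retract of a finite extension of shifts of $A\otimes_kA.$ So Lemma \ref{lem:coefficients} applies for some $b$ and $e,$ and we conclude by Theorem \ref{th:main}.

For \ref{coeff_top}, recall that $K^{\mathrm{st}}(C)$ is the topological realization of the presheaf $X\mapsto KH(C\otimes_{\C}\Perf(X))$ on smooth separated $\C$-schemes of finite type; see \cite[Theorem 3.18]{Bl16} and \cite[Section 3]{AH18}. By \ref{coeff_schemes}, $F$ induces an equivalence of these presheaves, and hence an equivalence on $K^{\mathrm{st}}.$ Inverting the Bott element, we obtain the statement for $K^{\mathrm{top}}.$
\end{proof}

We finish by showing that some restriction on the coefficients is necessary.

\begin{example}\label{ex:inseparable}
Let $k$ be an imperfect field of characteristic $p.$ Choose $a\in k\setminus k^p,$ and put $L=k[x]/(x^p-a).$ Let $\cA$ be the category of finite-dimensional $k[x]$-modules killed by a power of $x^p-a.$ Let $\cB\subset\cA$ be the subcategory of $L$-modules. Then $\cB\subset\cA$ satisfies the hypotheses of Quillen's theorem.

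Put $u=x-a^{1/p}.$ After tensoring with $L$ over $k,$ the functor $D^b(\cB)\to D^b(\cA)$ becomes the restriction of scalars from $\Perf(L[u]/(u^p))$ to the category of perfect $L[u]$-complexes supported at $u=0.$ As in the proof of Theorem \ref{th:main} \ref{main_sharp}, the induced map on $KH_0\cong\Z$ is multiplication by $p.$

Thus d\'evissage fails for the finitary $\A^1$-invariant localizing invariant $KH(-\otimes_kL)$ of $k$-linear categories. In particular, smoothness cannot be omitted from Corollary \ref{cor:coefficients} \ref{coeff_dg}. Boundedness cannot be omitted either. Indeed, $L$ is a filtered colimit of homotopically finitely presented dg $k$-algebras, and these are smooth \cite{TV07}.
\end{example}

The following case remains open.

\begin{ques}
Let $k$ be a perfect field. Does Corollary \ref{cor:coefficients} \ref{coeff_dg} hold for every dg $k$-algebra $A$?
\end{ques}

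\end{document}
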